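\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\einf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Endpoint estimates for multilinear Bochner--Riesz means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m\ge2$ and $n\ge1$, we prove that the $m$-linear Bochner--Riesz means of critical order $\frac{mn-1}2$ are of weak type $(1,\dots,1;\frac1m)$, and we characterize the weights for which this holds uniformly in the radius. We also find all their sparse bounds: every choice of exponents is admissible except $(1,\dots,1)$. Below the critical index we obtain weak-type estimates at the sharp order, in the whole non-Banach range for the bilinear operator on the line, and near $(1,\dots,1)$ when $n\geq2$. A summation principle reduces each upper bound to an estimate at a single scale.
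\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Linear Bochner--Riesz means}
The multiplier $(1-|\xi|^2)_+^\alpha$ on $\R^n$, $n\ge2$, has an integrable kernel exactly when $\alpha$ exceeds the critical index $\frac{n-1}2$. At that index Christ \cite{Chr88} proved the weak type $(1,1)$ inequality. Vargas \cite{Var} allowed $A_1$ weights, and Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} derived both facts from a sparse bound. Below the critical index, the operator of order $\frac np-\frac{n+1}2$ is of weak type $(p,p)$ for $p$ near $1$ \cite{Chr87}, and for $1\le p<\frac43$ in the plane \cite{See}. We prove multilinear counterparts of these results.

\subsection{Multilinear Bochner--Riesz means}
Throughout, $m\ge2$, $n\ge1$ and $d=mn$. We write $Y=(y_1,\dots,y_m)$ and $Z=(z_1,\dots,z_m)$ for points of $(\R^n)^m=\R^d$, and $Ax=(x,\dots,x)$ for $x\in\R^n$. For $\alpha\ge0$ and $\vec f=(f_1,\dots,f_m)$, put
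\[
\B^\alpha_R\vec f(x)=\int_{\R^d}\Big(1-\frac{|\xi|^2}{R^2}\Big)_+^\alpha\prod_{i=1}^m\widehat{f_i}(\xi_i)e^{2\pi ix\cdot\xi_i}\,d\xi,\qquad \B^\alpha=\B^\alpha_1 .
\]
Then $\B^\alpha\vec f(x)=\int K^\alpha(Ax-Y)\prod_if_i(y_i)\,dY$. The kernel is a constant multiple of $|Z|^{-d/2-\alpha}J_{d/2+\alpha}(2\pi|Z|)$, so that
\begin{equation}\label{asy}
K^\alpha(Z)=c_\alpha|Z|^{-\frac{d+1}2-\alpha}\big(\cos(2\pi|Z|-\theta_\alpha)+O(|Z|^{-1})\big),\qquad |Z|\ge1,
\end{equation}
with $c_\alpha>0$. The critical index is $\alpha_c=\frac{d-1}2$.

Bounds for $m=2$ were obtained by Bernicot, Grafakos, Song and Yan \cite{BGSY} and improved in the non-Banach range by Liu and Wang \cite{LW}; see \cite{HLZ} for general $m$. For $m=2$ and $\alpha=\alpha_c$, weighted estimates with $p_1,p_2>1$ are in \cite{JSS}. Carro, Luque and S\'anchez-Pascuala treated weighted Orlicz-type spaces close to $L^1$ (see the account in \cite{CS}). Cao, Du and Yabuta \cite{CDY} proved bilinear sparse bounds in which all exponents exceed $1$.

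The closest earlier result is the theorem of Choudhary and Shrivastava \cite{CS} that
\begin{equation}\label{CS}
\B^{n-\frac12}:L^1(\R^n)\times L^1(\R^n)\to L^{\frac12,\infty}(\R^n)\qquad(m=2).
\end{equation}
Their proof is a $TT^*$ argument across scales that uses the radial symmetry of the kernel. The supremum over $R$ does not satisfy \eqref{CS}, by \cite{CS22}.

\subsection{Main results}
We state our inequalities for bounded functions with compact support. Let $\av f_{Q,r}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$ and $\av f_Q=\av f_{Q,1}$. For weights $w_1,\dots,w_m$, let
\[
\nu=\prod_iw_i^{1/m},\qquad [\vec w]=\sup_Q\av\nu_Q^m\prod_i\big(\einf_Qw_i\big)^{-1},
\]
the supremum being over all cubes. Finiteness of $[\vec w]$ is the condition $A_{(1,\dots,1)}$ of \cite{LOPTT}. It implies $[\nu]_{A_1}\le[\vec w]^{1/m}$.

\begin{theorem}\label{thm:w}
Let $m\ge2$ and $n\ge1$. The inequality
\[
\|\B^{\alpha_c}_R\vec f\|_{L^{\frac1m,\infty}(\nu)}\le C\prod_{i=1}^m\|f_i\|_{L^1(w_i)}
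\]
holds with $C$ independent of $R$ if and only if $[\vec w]<\infty$. One may then take $C=C_{m,n}[\nu]_{A_1}^2[\vec w]$. In particular, $\B^{\alpha_c}$ maps $L^1\times\dots\times L^1$ to $L^{\frac1m,\infty}$.
\end{theorem}

A family $\mathcal S$ of cubes is \emph{sparse} if there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge\frac12 3^{-n}|Q|$. Let
\[
\Lambda_{r_0,\dots,r_m}(f_0,\vec f)=\sup_{\mathcal S\text{ sparse}}\ \sum_{Q\in\mathcal S}|Q|\prod_{i=0}^m\av{f_i}_{Q,r_i}.
\]

\begin{theorem}\label{thm:s}
Let $m\ge2$, $n\ge1$ and $1\le r_0,\dots,r_m\le\infty$. The bound
\[
\Big|\int f_0\,\B^{\alpha_c}\vec f\,\Big|\le C\Lambda_{r_0,\dots,r_m}(f_0,\vec f)
\]
holds if and only if $r=\max_ir_i>1$. One may then take $C=C_{m,n}r'$.
\end{theorem}

In the next two theorems $\frac1p=\sum_i\frac1{p_i}$ and $1\le p_i\le\infty$.

\begin{theorem}\label{thm:line}
Let $m=2$, $n=1$ and $p<1$. Then $\B^\alpha$ maps $L^{p_1}\times L^{p_2}$ to $L^{p,\infty}$ if and only if $\alpha\ge\frac12(\frac1p-1)$.
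\end{theorem}

For $n\ge2$ we use the following estimate for the wave equation, where $\frac{2n}{n-1}\le q<\infty$: for all $\epsilon>0$ and $\lambda\geq1$,
\begin{equation}\label{W}\tag{W$_q$}
\Big\|\int_{-1}^1|e^{2\pi it|D|}g|\,dt\Big\|_q\lesssim_\epsilon\lambda^{\frac{n-1}2-\frac nq+\epsilon}\|g\|_q
\qquad\text{if }\operatorname{supp}\widehat g\subset B(0,\lambda).
\end{equation}
It holds for every $q>\frac{2(n+2)}n$, even with an $L^2$ norm in $t$, by Lee, Rogers and Seeger \cite[\S5]{LRS}. For $q=\frac{2n}{n-1}$ it follows by rescaling from Sogge's local smoothing conjecture. That conjecture is a theorem of Guth, Wang and Zhang \cite{GWZ} for $n=2$, and a proof for all $n$ is given in the recent preprint \cite{OAI}.

\begin{theorem}\label{thm:high}
Let $m\geq2$, $n\ge2$ and $\alpha(p)=\frac np-\frac{d+1}2$. Suppose that \eqref{W} holds and $\sum_i\frac1{p_i'}<\frac1q$. Then $\B^\alpha$ maps $L^{p_1}\times\dots\times L^{p_m}$ to $L^{p,\infty}$ if and only if $\alpha\ge\alpha(p)$, and to $L^p$ if and only if $\alpha>\alpha(p)$.

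For arbitrary $p_1,\dots,p_m$ with $\alpha(p)\geq0$, the weak-type estimate for $\B^{\alpha(p)}$ requires $p_i<\frac{2n}{n+1}$ for every $i$.
\end{theorem}

Some remarks put these statements in context.
\begin{enumerate}
\item The estimate \eqref{CS} is the unweighted case $m=2$ of Theorem \ref{thm:w}. It is also the case $m=2$, $p=\frac12$ of Theorems \ref{thm:line} and \ref{thm:high}. In Theorem \ref{thm:line} the new point is the borderline order, since larger orders can be reached by interpolation from \cite{BGSY}.
\item The weak-type bounds are proved for the sum of the absolute values of the dyadic pieces of the operator. The dyadic series therefore converges absolutely almost everywhere for all inputs in the stated spaces, and its maximal partial sums obey the same bounds.
\item The upper bounds in Theorems \ref{thm:w} and \ref{thm:s} need no radial symmetry. They hold for the class of kernels defined in Section \ref{sec:red}. By the usual stationary phase expansion, this class contains the kernel of $\varrho_+^{\alpha_c}$ when $\varrho$ is a smooth defining function of a bounded convex domain in $\R^d$ whose boundary has positive Gaussian curvature.
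\item By \cite{LRS}, Theorem \ref{thm:high} applies when $\sum\frac1{p_i'}<\frac n{2(n+2)}$. With \cite{OAI}, on which nothing else here depends, it applies when $\sum\frac1{p_i'}<\frac{n-1}{2n}$. The latter range is optimal if all but one of the $p_i$ equal $1$, and the two ranges agree for $n=2$. We do not determine the optimal range when several $p_i$ exceed $1$.
\end{enumerate}

\subsection{Strategy of the proof}
\begin{enumerate}
\item As in \cite{Chr88,CS}, we cut the kernel into dyadic pieces and sort the bad cubes by their size relative to the scale of the piece. The sparse family comes from a stopping time of the kind used in \cite{CCDO}.
\item The trivial bound for one piece contains two averages of bad functions, whereas a single such average can already be summed over all cubes and scales. This leaves a factor to spare, so any power gain at one scale is enough. No orthogonality between scales is needed.
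\item At the critical index we freeze all variables but one and use a linear $TT^*$ argument. A neighbourhood of the diagonal is discarded, as in \cite{CS}. A lemma on the Hessian of the phase takes the place of radial symmetry.
\item On the line we interpolate this gain with a bound for a degenerate oscillatory integral. For $n\ge2$ the dual problem is a maximal estimate for radial kernels. We control it by \eqref{W}, in the spirit of Carbery, Gasper and Trebels \cite{CGT}, and remove the $\epsilon$ by Tao's method of well separated balls \cite{Tao}.
\item The failure of the $(1,\dots,1)$ sparse bound comes from Kronecker's theorem, as in the classical divergence examples at the critical index \cite[Chapter VII]{SW}.
\end{enumerate}

\subsection*{Organization of the paper}
Section \ref{sec:red} reduces the upper bounds to four propositions. These are proved in Sections \ref{sec:CZ}--\ref{sec:high}. Section \ref{sec:nec} contains the necessary conditions.

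\section{Decomposition of the kernel and reduction to a single scale}\label{sec:red}
Let $K$ be a bounded function on $\R^d$. Fix an even $\psi_0\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and let $\psi(t)=\psi_0(t)-\psi_0(2t)$. Put $K_0(Z)=\psi_0(|Z|)K(Z)$ and $K_j(Z)=\psi(2^{-j}|Z|)K(Z)$ for $j\ge1$. Define
\[
T_j\vec f(x)=\int K_j(Ax-Y)\prod_if_i(y_i)\,dY,\qquad \T\vec f=\sum_{j\ge0}|T_j\vec f|.
\]
If $I$ is a cube of side $2^j$, then $T_j\vec f$ on $I$ depends only on the functions $f_i\one_{3I}$.

We say that $K$ has \emph{property} (S) for $(p_1,\dots,p_m)$ if the following holds for some $\epsilon>0$.
\begin{quote}
Let $I$ be a dyadic cube of side $2^j$, and let $0\le s\le j$ be integers. Suppose that $\av{f_i}_{3I,p_i}\le1$ for all $i$. Suppose also that, for all $i$ with at most one exception, $\av{f_i}_{J,p_i}\le1$ for every dyadic $J\subset3I$ of side $2^{j-s}$. Then $\av{T_j\vec f}_I\lesssim2^{-\epsilon s}$.
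\end{quote}
This is trivial for $j=0$. By homogeneity, the case $s=0$ gives
\begin{equation}\label{triv}
\av{T_j\vec f}_I\lesssim\prod_i\av{f_i}_{3I,p_i}.
\end{equation}

\begin{proposition}\label{prop:sum}
Suppose that $\frac1{p_a}+\frac1{p_b}>1$ whenever $a\ne b$, and that $K$ has property {\rm(S)} for $(p_1,\dots,p_m)$.
\begin{enumerate}
\item[(a)] We have $\int|f_0|\,\T\vec f\lesssim\Lambda_{\infty,p_1,\dots,p_m}(f_0,\vec f)$.
\item[(b)] If all $p_i=1$ and $|K_j|\lesssim2^{-jd}$, then $\int|f_0|\,\T\vec f\lesssim r'\Lambda_{r,1,\dots,1}(f_0,\vec f)$ uniformly in $1<r\le2$.
\end{enumerate}
\end{proposition}

Call a bounded function $K$ a \emph{critical kernel} if, for $|Z|\geq1$, it is the sum of a term $O(|Z|^{-d-1})$ and finitely many terms $e^{2\pi ih(Z)}a(Z)$. Here $a$ and $h$ are smooth on $\R^d\setminus\{0\}$ and homogeneous of degrees $-d$ and $1$, the phase $h$ is real, and $\nabla^2h$ has rank $d-1$ everywhere. By \eqref{asy}, $K^{\alpha_c}$ is a critical kernel. The class is invariant under invertible linear changes of variables.

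\begin{proposition}\label{prop:crit}
Every critical kernel has property {\rm(S)} for $(1,\dots,1)$.
\end{proposition}

\begin{proposition}\label{prop:line}
If $m=2$, $n=1$, $p<1$ and $\alpha\ge\frac12(\frac1p-1)$, then $K^\alpha$ has property {\rm(S)} for $(p_1,p_2)$.
\end{proposition}

\begin{proposition}\label{prop:high}
If $n\geq2$, \eqref{W} holds, $\sum\frac1{p_i'}<\frac1q$ and $\alpha\ge\alpha(p)$, then $K^\alpha$ has property {\rm(S)} for $(p_1,\dots,p_m)$. Moreover, \eqref{triv} holds with an extra factor $2^{-j(\alpha-\alpha(p))}$ on the right.
\end{proposition}

We pass from sparse to weak-type bounds by a standard argument. Let $\mathcal M\vec f(x)=\sup_{Q\ni x}\prod_i\av{f_i}_{Q,p_i}$.

\begin{lemma}\label{lem:weak}
Let $0<p<1$, and let $\nu\in A_1$ satisfy $\av\nu_{Q,r}\le2\av\nu_Q$ for all cubes. If $\int|f_0|\,\T\vec f\le C_0\Lambda_{r,p_1,\dots,p_m}(f_0,\vec f)$ for all $f_0$, then
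\[
\|\T\vec f\|_{L^{p,\infty}(\nu)}\lesssim_pC_0[\nu]_{A_1}\|\mathcal M\vec f\|_{L^{p,\infty}(\nu)}.
\]
\end{lemma}

\begin{proof}
Normalize so that $\nu(\{\mathcal M\vec f>t\})\le t^{-p}$ for all $t$. Given $\lambda>0$, let $\mu=\lambda/(C_0[\nu]_{A_1})$. Let $G$ be a bounded subset of $\{\T\vec f>\lambda,\ \mathcal M\vec f\le\mu\}$ on which $\nu$ is bounded, and take $f_0=\nu\one_G$.

Only cubes meeting $G$ contribute to the sparse form. For such a cube,
\[
|Q|\av{f_0}_{Q,r}\le2\nu(Q)\lesssim[\nu]_{A_1}\nu(E_Q),
\]
and $\prod_i\av{f_i}_{Q,p_i}\le\min(\mathcal M\vec f,\mu)$ on $E_Q$. Hence
\[
\lambda\nu(G)\lesssim C_0[\nu]_{A_1}\int\min(\mathcal M\vec f,\mu)\,\nu\lesssim_p C_0[\nu]_{A_1}\mu^{1-p}=\lambda\mu^{-p}.
\]
Taking the supremum over $G$ and adding $\nu(\{\mathcal M\vec f>\mu\})$ gives $\nu(\{\T\vec f>\lambda\})\lesssim\mu^{-p}$.
\end{proof}

\begin{proof}[Proof of the upper bounds, assuming Propositions \ref{prop:sum}--\ref{prop:high}]
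For Theorem \ref{thm:s}, Propositions \ref{prop:sum}(b) and \ref{prop:crit} give the bound with exponents $(r,1,\dots,1)$, $1<r\le2$, for every critical kernel. The form in question is
\[
\int K(y_0-y_1,\dots,y_0-y_m)\prod_{i=0}^mf_i(y_i)\,dy_0\cdots dy_m .
\]
For each $k$, the vector $(y_0-y_i)_{i\neq0}$ is an invertible linear function of $(y_k-y_i)_{i\ne k}$. So $f_k$ can take the role of $f_0$, with another critical kernel. Since $\Lambda$ increases with each exponent, all cases follow.

For Theorem \ref{thm:w} we may take $R=1$, as $[\vec w]$ and $[\nu]_{A_1}$ are dilation invariant. The reverse H\"older inequality $\av\nu_{Q,r}\le2\av\nu_Q$ holds for some $r\in(1,2]$ with $r'\lesssim[\nu]_{A_1}$ \cite[Theorem 2.3]{HP}. Also
\[
\|\mathcal M\vec f\|_{L^{1/m,\infty}(\nu)}\lesssim[\vec w]\prod_i\|f_i\|_{L^1(w_i)}
\]
by \cite[Theorem 3.3]{LOPTT} and its proof. Now apply Lemma \ref{lem:weak} with $p=\frac1m$ and $C_0\sim r'$.

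For Theorems \ref{thm:line} and \ref{thm:high}, use Proposition \ref{prop:sum}(a) and Lemma \ref{lem:weak} with $\nu=1$ and $r=\infty$. The operator $\mathcal M$ is of weak type by the Hardy--Littlewood theorem and H\"older's inequality for weak spaces. Finally, if $\alpha>\alpha(p)$, then $p<1$ and Proposition \ref{prop:high} give
\[
\|\T\vec f\|_p^p\lesssim\sum_j2^{-jp(\alpha-\alpha(p))}\sum_{\ell(I)=2^j}\prod_i\|f_i\|^p_{L^{p_i}(3I)}\lesssim\prod_i\|f_i\|_{p_i}^p.\qedhere
\]
\end{proof}

\section{Calder\'on--Zygmund decomposition}\label{sec:CZ}
We prove Proposition \ref{prop:sum}, setting $r=\infty$ in part (a). All cubes $I,J,P,Q$ in this section are dyadic and have side at least $1$. We write $T_I=T_j$ when $\ell(I)=2^j$.

\subsection*{Stopping cubes}
Fix $Q$ and normalize $\av{f_0}_{Q,r}=1$ and $\av{f_i}_{3Q,p_i}=1$ for $i\ge1$. (If one of these averages vanishes, so do all the terms below.) Let $\mathcal P(Q)$ consist of the maximal cubes $P\subset Q$ such that $\av{f_0}_{P,r}>C_1$, or $\av{f_i}_{3P,p_i}>C_1$ for some $i\geq1$. By the maximal theorem, $\sum|P|\le\frac12|Q|$ if $C_1=C_1(m,n)$ is large.

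Let $\mathcal G$ consist of the cubes $I\subset Q$ that lie in no $P\in\mathcal P(Q)$. We claim that
\begin{equation}\label{carl}
\sum_{I\in\mathcal G}|I|\av{T_I\vec f}_{I,r'}\lesssim r'|Q|.
\end{equation}
Granting this, H\"older's inequality gives, without the normalization,
\[
\sum_{I\in\mathcal G}\int_I|f_0||T_I\vec f|\lesssim r'|Q|\av{f_0}_{3Q,r}\prod_i\av{f_i}_{3Q,p_i}.
\]
Start with all cubes $Q$ of side $2^N$ and repeat the construction in each stopping cube. The resulting cubes $3Q$ form a sparse family, with the sets $Q\setminus\bigcup\mathcal P(Q)$ as witnesses. This bounds $\sum_{j\le N}\int|f_0||T_j\vec f|$ as required, and we let $N\to\infty$.

\subsection*{Proof of the claim \eqref{carl}}
For $y\in3Q$, let $k_i(y)$ be the least integer $k\ge0$ such that
\[
\av{f_i}_{J,p_i}\le3^nC_1\quad\text{for all }J\ni y\text{ with }2^k\le\ell(J)\le\ell(Q).
\]
Let $f_{i,k}$ be the restriction of $f_i$ to $\{y\in3Q:k_i(y)=k\}$.

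Let $I\in\mathcal G$ have side $2^j$, and let $y\in3I$. Any $J\ni y$ with $2^j\le\ell(J)\le\ell(Q)$ lies in $3I'$, where $I'\in\mathcal G$ is the ancestor of $I$ of side $\ell(J)$. Therefore $k_i(y)\le j$, and $f_i=\sum_{k=0}^jf_{i,k}$ on $3I$.

Expand $T_j\vec f$ into the terms $T_j(f_{1,k_1},\dots,f_{m,k_m})$. In each term, order the pairs $(k_i,i)$ lexicographically. Let $a$ be the index of the largest pair and $b$ that of the second largest, and put $s=j-k_b$. Once $a,b,s$ are fixed, the remaining $k_i$ vary independently over intervals. Thus, on $I$,
\[
T_j\vec f=\sum_{a\ne b}\sum_{s=0}^jT_j\vec F,\qquad \vec F=\vec F^{a,b,s,j},
\]
where each $F_i$ is a restriction of $f_i$, and
\[
F_b=f_{b,j-s},\qquad |F_a|\le\sum_{k=j-s}^j|f_{a,k}|,\qquad |F_i|\le\sum_{k\le j-s}|f_{i,k}|\quad(i\ne a).
\]
If $i\ne a$ and $F_i$ does not vanish on a cube $J$ of side $2^{j-s}$, then $\av{f_i}_{J,p_i}\le3^nC_1$ by the definition of $k_i$. Property (S) therefore gives $\av{T_j\vec F}_I\lesssim2^{-\epsilon s}$.

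Put $\beta_I=\av{|F_b|^{p_b}}_{3I}$ and $\gamma_I=\av{|F_a|^{p_a}}_{3I}$. Both are $O(1)$. For each $i$ the functions $f_{i,k}$ have disjoint supports, so for fixed $a,b,s$,
\begin{equation}\label{pack}
\sum_{I\in\mathcal G,\ \ell(I)\ge2^s}|I|\beta_I\lesssim|Q|,\qquad
\sum_{I\in\mathcal G,\ \ell(I)\ge2^s}|I|\gamma_I\lesssim(s+1)|Q|.
\end{equation}
In case (a), \eqref{triv} gives $\av{T_j\vec F}_I\lesssim\beta_I^{1/p_b}\gamma_I^{1/p_a}$. In case (b) the same bound holds for $\av{T_j\vec F}_{I,\infty}$.

In case (a) choose $\theta>0$ so small that $(1-\theta)(\frac1{p_a}+\frac1{p_b})\ge1$. In case (b) take $\theta=1/r'\leq\frac12$, which satisfies the same inequality. Let $\sigma=1-\frac{1-\theta}{p_b}$, so that $0<\sigma\le\frac{1-\theta}{p_a}$. Combining the two bounds for $T_j\vec F$, we get
\[
\av{T_j\vec F}_{I,r'}\lesssim2^{-\epsilon\theta s}\big(\beta_I^{1/p_b}\gamma_I^{1/p_a}\big)^{1-\theta}\lesssim2^{-\epsilon\theta s}\beta_I^{1-\sigma}\gamma_I^\sigma .
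\]
By H\"older's inequality and \eqref{pack}, the left side of \eqref{carl} is at most a constant times
\[
|Q|\sum_{a\neq b}\sum_{s\ge0}2^{-\epsilon\theta s}(s+1)^\sigma .
\]
The series converges. In case (b) we have $\sigma=\theta$, and its sum is $O(1/\theta)=O(r')$. This proves \eqref{carl} and Proposition \ref{prop:sum}.\qed

\section{The $L^1$ estimate at the critical index}\label{sec:crit}
Translate and dilate so that $I=[0,1)^n$, and put $\lambda=2^j$, $\delta=2^{-s}$. For a critical kernel, $T_j$ becomes an operator with kernel $O(\lambda^{-1})$, which contributes $O(\delta)$, plus finitely many operators
\begin{equation}\label{U}
U\vec f(x)=\int e^{2\pi i\lambda h(Ax-Y)}a(Ax-Y)\prod_if_i(y_i)\,dY .
\end{equation}
Here $a$ is now a fixed smooth function supported in $\{\frac14\le|Z|\le1\}$. We may permute the variables, so Proposition \ref{prop:crit} follows from the next lemma.

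\begin{lemma}\label{lem:gain}
Let $\delta\in[\lambda^{-1},1]$ be dyadic, and let the $f_i$ be supported in $3I$. Suppose that $\|f_1\|_1\le1$, and that $\av{f_i}_J\le1$ for $i\ge2$ and all dyadic $J$ of side $\delta$. Then $\|U\vec f\|_{L^1(I)}\lesssim\delta^{1/16}$.
\end{lemma}

We first show that $x$ interacts with at least one of $y_2,\dots,y_m$. Let $B_k:\R^n\to\R^d$ be the inclusion of the $k$th factor, so that $A=\sum_kB_k$. Put $M_k(Z)=A^T\nabla^2h(Z)B_k$. Then $\partial_x\partial_{y_k}[h(Ax-Y)]=-M_k(Ax-Y)$.

\begin{lemma}\label{lem:hess}
For $\frac18\le|Z|\le2$ we have $\sum_{k\ge2}\|M_k(Z)\|\gtrsim|z_1||z_1-z_2|$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the sum on the left, let $H=\nabla^2h(Z)$, and assume $z_1\ne0$. By homogeneity $HZ=0$. Hence
\[
A^THAz_1=A^TH(Az_1-Z)=\sum_{k\ge2}M_k(z_1-z_k)=O(\kappa).
\]
Also $B_k^THAz_1=M_k^Tz_1=O(\kappa)$ for $k\ge2$. Since $B_1=A-\sum_{k\ge2}B_k$, it follows that $|HAz_1|\lesssim\kappa$. The kernel of $H$ is exactly $\R Z$, so by compactness
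\[
\kappa\gtrsim\dist(Az_1,\R Z)=\frac{|Az_1|}{|Z|}\dist(Z,\R Az_1)\gtrsim|z_1||z_1-z_2|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
We may assume that $\delta$ is small. By Minkowski's inequality, we may replace $f_1$ by the unit mass at a point $y_1$. Choose a dyadic $\tau\sim\delta^{1/4}$ and put $\eta=\tau^{1/4}$.

Divide the ranges of $x,y_2,\dots,y_m$ into dyadic cubes $J_0,J_2,\dots,J_m$ of side $\tau$. There are $O(\tau^{-d})$ tuples of cubes. Since $\int_{J_i}|f_i|\le\tau^n$, each tuple contributes $O(\tau^d)$ to $\|U\vec f\|_{L^1(I)}$. Let $Z^*$ be the value of $Ax-Y$ at the centres of the cubes. Only $O(\eta^n\tau^{-d})$ tuples have $|z_1^*|\le\eta$ or $|z_1^*-z_2^*|\le\eta$, and together they contribute $O(\eta)$. It suffices to show that any other tuple contributes $O(\eta\tau^d)$.

We may assume that $Z^*$ is within $O(\tau)$ of the support of $a$. By Lemma \ref{lem:hess}, there are $k\ge2$ and a coordinate derivative $\partial$ in $x$ such that the value $\mathbf v$ of $\nabla_{y_k}\partial[h(Ax-Y)]$ at the centres satisfies $|\mathbf v|\gtrsim\eta^2$. Fix $y_i\in J_i$ for $i\ne1,k$. Write $y=y_k$, $\phi(x,y)=h(Ax-Y)$ and $b(x,y)=a(Ax-Y)$, and let
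\[
V(x)=\int_{J_k}e^{2\pi i\lambda\phi(x,y)}b(x,y)f_k(y)\,dy .
\]
Take a smooth $\chi$ with $\one_{J_0}\le\chi\le\one_{2J_0}$ and $|\nabla\chi|\lesssim\tau^{-1}$. Then
\[
\int_{J_0}|V|^2\le\iint_{J_k\times J_k}|\mathfrak K(y,y')||f_k(y)||f_k(y')|\,dy\,dy',
\]
where
\[
\mathfrak K(y,y')=\int e^{2\pi i\lambda\Psi(x)}b(x,y)\overline{b(x,y')}\chi(x)\,dx,\qquad \Psi(x)=\phi(x,y)-\phi(x,y').
\]
On $2J_0$ we have $\partial\Psi=\mathbf v\cdot(y-y')+O(\tau^2)$ and $\partial^2\Psi=O(\tau)$. If $|\mathbf v\cdot(y-y')|\ge C\tau^2$ with $C$ large, one integration by parts gives
\[
|\mathfrak K(y,y')|\lesssim\tau^n\lambda^{-1}\tau^{-3}\lesssim\tau^{n+1}.
\]

For fixed $y$, the remaining $y'$ lie in a slab of width $O(\tau^2\eta^{-2})=O(\tau\eta^2)$. Since $\delta\lesssim\tau\eta^2$, the dyadic $\delta$-cubes of $J_k$ that meet this slab have total measure $O(\tau^n\eta^2)$. So the integral of $|f_k|$ over these $y'$ is $O(\tau^n\eta^2)$, and there we use $|\mathfrak K|\lesssim\tau^n$.

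Altogether $\int_{J_0}|V|^2\lesssim\tau^{3n}\eta^2$, whence $\int_{J_0}|V|\lesssim\tau^{2n}\eta$. Integrating in the $m-2$ frozen variables gives $O(\eta\tau^d)$. Since $\eta\sim\delta^{1/16}$, the proof is complete.
\end{proof}

\section{The $L^1$ estimate on the line}\label{sec:line}
We prove Proposition \ref{prop:line}. Put $\vartheta=\frac1{p_1'}+\frac1{p_2'}\in[0,1)$, so that $\frac12-\alpha\le\frac\vartheta2$. Rescale as in Section \ref{sec:crit}. By \eqref{asy}, $T_j$ is $\lambda^{\frac12-\alpha}$ times a sum of two operators \eqref{U} with $h=\pm|Z|$, plus an operator with kernel $O(\lambda^{-1/2})$. The last operator is harmless. It remains to prove, under the hypotheses in (S), that
\begin{equation}\label{linegoal}
\|U(f_1,f_2)\|_{L^1(I)}\lesssim\lambda^{-\vartheta/2}\delta^\epsilon .
\end{equation}

\begin{lemma}\label{lem:edge}
For $2<t<\infty$ we have $\|U(f_1,f_2)\|_1\lesssim\lambda^{-\frac1{2t'}}\|f_1\|_1\|f_2\|_t$, and likewise with the roles of $f_1,f_2$ exchanged.
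\end{lemma}

\begin{proof}
By Minkowski's inequality and translation invariance, we may take $f_1$ to be the unit mass at $0$. We are left with a linear operator whose phase is $\pm\phi$, where
\[
\phi(x,y)=\sqrt{x^2+(x-y)^2},\qquad \phi_{xy}=-xy\,\phi^{-3}.
\]
Split its amplitude smoothly into pieces supported in rectangles on which $x$ and $y$ have fixed signs, $|x|\sim\sigma$ and $|y|\sim\rho$. Here $\sigma,\rho$ are dyadic and $\max(\sigma,\rho)\sim1$.

On such a rectangle $|\phi_{xy}|\sim\sigma\rho$, and each $x$-derivative of $\phi_{xy}$ or of the amplitude costs at most $\sigma^{-1}$. Let $S$ be the corresponding operator. Two integrations by parts bound the kernel of $S^*S$ by $C\sigma(1+\lambda\sigma^2\rho|y-y'|)^{-2}$. Thus $\|S\|_{2\to2}\lesssim(\lambda\sigma\rho)^{-1/2}$. H\"older's inequality and the trivial bound now give
\[
\|S\|_{t\to1}\lesssim\min\big(\lambda^{-1/2}\rho^{-1/t},\ \sigma\rho^{1/t'}\big).
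\]
The pieces with $\sigma\sim1$ sum to $O(\lambda^{-1/(2t')})$. Those with $\rho\sim1$ sum to $O(\lambda^{-1/2}\log2\lambda)$, which is also acceptable.
\end{proof}

If $\vartheta=0$, then \eqref{linegoal} is Lemma \ref{lem:gain}. Otherwise choose $\vartheta_1$ with $\max(\vartheta,\frac12)<\vartheta_1<1$. Put $\kappa=\vartheta/\vartheta_1$, and define $t_i$ by $\frac1{p_i}=1-\kappa+\frac\kappa{t_i}$. Then $\frac1{t_1'}+\frac1{t_2'}=\vartheta_1$. Interpolating the two bounds of Lemma \ref{lem:edge} with $1/t'=\vartheta_1$, we get
\[
\|U\|_{L^{t_1}\times L^{t_2}\to L^1}\lesssim\lambda^{-\vartheta_1/2}.
\]

We may assume that the $f_i$ are simple and supported in $3I$. Let
\[
f_{i,\zeta}=|f_i|^{p_i(1-\zeta+\zeta/t_i)}\operatorname{sgn}f_i,\qquad\text{so that } f_{i,\kappa}=f_i .
\]
When $\operatorname{Re}\zeta=0$ we have $|f_{i,\zeta}|=|f_i|^{p_i}$, and Lemma \ref{lem:gain} applies. When $\operatorname{Re}\zeta=1$ we have $\|f_{i,\zeta}\|_{t_i}\lesssim1$. Apply the three lines theorem to $\int_Ig\,U(f_{1,\zeta},f_{2,\zeta})$ with $|g|\le1$. This gives \eqref{linegoal} with $\epsilon=(1-\kappa)/16$.\qed

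\section{The $L^1$ estimate below the critical index for $n\ge2$}\label{sec:high}
Assume \eqref{W} throughout this section. Fix a compact interval $\mathcal I\subset(0,\infty)$ and a bounded subset $\mathfrak B$ of $C_c^\infty(0,\infty)$; constants may depend on both. For $R\ge1$, let $\mathcal K_R$ be the family of radial functions on $\R^n$ of the form
\[
k(x)=F\big(\sqrt{|x|^2+v^2}\big),\qquad F(t)=e^{\pm2\pi i\beta t}b(t/R),\qquad v\ge0,\ \beta\in\mathcal I,\ b\in\mathfrak B .
\]
Define $\mathcal N_Rg=R^{-n}\sup_{k\in\mathcal K_R}|k*g|$. The letter $E$ denotes any $1$-separated subset of $\R^n$.

\begin{lemma}\label{lem:max}
If $\tilde q>q$ and $|g|\le\one_I$ for a cube $I$ of side $R$, then $\|\mathcal N_Rg\|_{\ell^{\tilde q}(E)}\lesssim1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:high}, assuming Lemma \ref{lem:max}]
Let $R=2^j$, $j\geq1$, and let the $f_i$ be supported in $3I$. With $u=\frac1m\sum y_i$ we have $|Ax-Y|^2=m(|x-u|^2+v^2)$, where $v$ depends only on $Y$. By Hankel's expansion, $K^\alpha(Z)=\sum_\pm e^{\pm2\pi i|Z|}b_\pm(|Z|)$ for $|Z|\ge\frac12$, with symbols $b_\pm$ of order $-\frac{d+1}2-\alpha$. So $R^{\frac{d+1}2+\alpha}K_j(Ax-Y)$, as a function of $x-u$, is a sum of two members of $\mathcal K_R$. For $|g|\le\one_I$ it follows that
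\[
\frac1{|I|}\Big|\int g\,T_j\vec f\,\Big|\lesssim R^{\alpha(p)-\alpha}R^{-n/p}\int\mathcal N_Rg(u)\prod_i|f_i(y_i)|\,dY .
\]

For $\mathbf k\in\mathbb Z^n$, let $c_i(\mathbf k)=\int_{\mathbf k+[0,1)^n}|f_i|$, and let $G(\mathbf k)$ be the supremum of $\mathcal N_Rg$ on $\mathbf k/m+[0,1)^n$. Choose $t_i>p_i$ with $\frac1{\tilde q}:=\sum\frac1{t_i'}<\frac1q$. Lemma \ref{lem:max}, applied to $O(1)$ separated sets, gives $\|G\|_{\ell^{\tilde q}}\lesssim1$. By Young's inequality, the last integral is at most
\[
\sum_{\mathbf k}G(\mathbf k)\,(c_1*\dots*c_m)(\mathbf k)\lesssim\prod_i\|c_i\|_{\ell^{t_i}}\le\prod_i\|c_i\|_{\ell^{p_i}}^{p_i/t_i}\|c_i\|_{\ell^\infty}^{1-p_i/t_i}.
\]
Under the hypotheses in (S), $\|c_i\|_{\ell^\infty}\le\|c_i\|_{\ell^{p_i}}\lesssim R^{n/p_i}$ for all $i$, and $\|c_i\|_{\ell^\infty}\le(2^{-s}R)^{n/p_i}$ for at least one $i$. So the product is $O(2^{-\epsilon s}R^{n/p})$, which gives both assertions.
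\end{proof}

We prove Lemma \ref{lem:max} in three steps.

\subsection*{A global estimate with a loss}
\begin{lemma}\label{lem:glob}
For every $\epsilon>0$, $\|\mathcal N_Rg\|_{\ell^q(E)}\lesssim R^{-n/q+\epsilon}\|g\|_q$.
\end{lemma}

\begin{proof}
For $k\in\mathcal K_R$ let $\kappa(s)=\int_{\R^{n-1}}k(s,x')\,dx'$. This even function is supported where $|s|\lesssim R$, and $\widehat k(\xi)=\widehat\kappa(|\xi|)$. With $t_0=\sqrt{s^2+v^2}$, polar coordinates give
\[
\kappa(s)=c_n\int_{t_0}^\infty F(t)(t^2-t_0^2)^{\frac{n-3}2}t\,dt .
\]
After the substitution $t=R\tau$, this is $R^{n-1}$ times the Fourier transform, at frequency $\mp\beta R$, of $(\tau-t_0/R)_+^{(n-3)/2}$ multiplied by a function in a bounded subset of $C_c^\infty$. Hence $|\kappa|\lesssim R^{(n-1)/2}$.

Differentiating $N$ times in $s$ replaces $F$ by a linear combination of the functions $s^{2l-N}(t^{-1}\partial_t)^lF$, $\frac N2\le l\le N$, which have the same form as $F$. Therefore
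\begin{equation}\label{radon}
|\kappa^{(N)}(s)|\lesssim_NR^{\frac{n-1}2},\qquad N\ge0.
\end{equation}

Let $\widehat\Gamma(\xi)=(1+|\xi|^2)^{-n}$; the Bessel potential $\Gamma$ is positive, bounded and exponentially decaying. With $\tilde\kappa=(1-(2\pi)^{-2}\partial_s^2)^{2n}\kappa$, we have
\[
k*g=\Gamma*\int\tilde\kappa(s)\,e^{2\pi is|D|}(\Gamma*g)\,ds .
\]
Thus $\mathcal N_Rg\lesssim R^{-\frac{n+1}2}\,\Gamma*W$, where $W=\int_{|s|\lesssim R}|e^{2\pi is|D|}(\Gamma*g)|\,ds$.

Write $\Gamma*g=\sum_{l\ge0}g_l$ with $\operatorname{supp}\widehat{g_l}\subset B(0,2^l)$ and $\|g_l\|_q\lesssim2^{-2nl}\|g\|_q$. Rescaling \eqref{W}, we get for small $\epsilon$
\[
\|W\|_q\lesssim\sum_lR\,(2^lR)^{\frac{n-1}2-\frac nq+\epsilon}\|g_l\|_q\lesssim R^{\frac{n+1}2-\frac nq+\epsilon}\|g\|_q .
\]
Since $\|\Gamma*W\|_{\ell^q(E)}\lesssim\|W\|_q$, the lemma follows.
\end{proof}

\subsection*{A local estimate}
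\begin{lemma}\label{lem:loc}
Let $\rho\ge2$, $E\subset B(0,\rho)$ and $\|g\|_\infty\lesssim1$. For every $\epsilon>0$,
\[
\|\mathcal N_Rg\|_{\ell^q(E)}\lesssim\rho^\epsilon R^{-n/q}\|g\|_q+\rho^{-1}(\#E)^{1/q}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:glob} we may assume $R\ge\rho^{10}$. We may ignore any error in $\mathcal N_Rg$ that is pointwise $O(\rho^{-1})$, and in particular the part of $g$ in $B(0,R/\rho)$. Put $L=\rho^3$. Cover the remaining relevant region by disjoint shells
\[
S=\{t_0\le|x|<t_0+L\},\qquad R/\rho\le t_0\lesssim R .
\]
We move each shell radially to the scale $L$, by sending $x=t\omega\in S$, $|\omega|=1$, to $x'=(t-t_0+L)\omega$. For $|u|\le\rho$ we have $|x-u|=t-\omega\cdot u+O(\rho^2/t)$, and similarly for $x'$. Hence
\[
|x-u|-t_0=|x'-u|-L+O(\rho^{-1}).
\]

Let $k\in\mathcal K_R$ and $\Phi(t)=\beta\sqrt{t^2+v^2}$. Then $|\Phi'|\lesssim1$, and $|\Phi''|\lesssim\rho/R$ near $t_0$. Taylor's formula gives
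\[
k(x-u)=c\,e^{\pm2\pi i\Phi'(t_0)|x'-u|}+O(\rho^{-1}),\qquad x\in S,
\]
where $c$ is independent of $x$ and $|c|=|k(t_0e_1)|\lesssim1$. If $c\ne0$, then $\Phi'(t_0)\sim\tau_S:=t_0/R$.

Define $g_S(x')=g(x)\big(tL/(t_0|x'|)\big)^{n-1}$ for $L\le|x'|<2L$, and $g_S=0$ elsewhere. Then $\|g_S\|_q\lesssim L^{n/q}\av g_{S,q}$. Since $L/2\le|x'-u|\le3L$, we may insert a smooth cutoff in $|x'-u|/L$. After a dilation by $\tau_S$, the kernel belongs to $\mathcal K_{\tau_SL}$ for another fixed choice of $\mathcal I$ and $\mathfrak B$. Denoting the associated maximal operator by $\mathcal N'$, we obtain
\[
\mathcal N_Rg(u)\lesssim\rho^{-1}+\sum_S\frac{|S|}{R^n}\,\mathcal N'_{\tau_SL}\big[g_S(\cdot/\tau_S)\big](\tau_Su).
\]

The set $\tau_SE$ is a union of $O(\tau_S^{-n})$ sets that are $1$-separated. By Lemma \ref{lem:glob} and H\"older's inequality, the $\ell^q(E)$ norm of the sum is at most a constant times
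\[
L^\epsilon R^{-n}\sum_S|S|\tau_S^{-n/q}\av g_{S,q}\le L^\epsilon R^{-n}\Big(\sum_S|S|\tau_S^{-nq'/q}\Big)^{1/q'}\|g\|_q .
\]
Since $q'<q$, the sum in parentheses is $O(R^n)$, and the lemma follows.
\end{proof}

\subsection*{Removal of the loss}
\begin{proof}[Proof of Lemma \ref{lem:max}]
Fix $t>0$ and replace $E$ by its subset on which $\mathcal N_Rg>t$. This set is finite, with $N$ points, say. Since $\mathcal N_Rg\lesssim1$, it suffices to prove $N\lesssim t^{-q_1}$ for every $q_1>q$. We may assume $N\ge2$.

Let $M$ be a large integer and $C_0=C_0(n)$ a large constant. Put $\rho_k=N^{C_0^k}$ and $n_k(u)=\#(E\cap B(u,\rho_k))$. For each $u\in E$ there is $k\in\{0,\dots,M-1\}$ with $n_{k+1}(u)\le N^{1/M}n_k(u)$. One value of $k$ serves at least $N/M$ points. Choose a maximal $\rho_{k+1}$-separated subset $\{u_l\}$ of those points, and write $\rho=\rho_k$. There are at most $N\le\rho$ balls $B_l=B(u_l,\rho)$, they are disjoint, and
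\begin{equation}\label{cover}
N/M\le\sum_ln_{k+1}(u_l)\le N^{1/M}\sum_l\#(E\cap B_l).
\end{equation}

We first remove the low frequencies. Let $\widehat\varphi$ be a standard bump equal to $1$ on $B(0,\rho^{-2})$ and supported in $B(0,2\rho^{-2})$. For any kernel $k\in\mathcal K_R$, \eqref{radon} gives
\[
\|k*\varphi\|_2^2\lesssim\int_0^{2\rho^{-2}}|\widehat\kappa(r)|^2r^{n-1}\,dr\lesssim\rho^{-2}R^n .
\]
By the Cauchy--Schwarz inequality, $\mathcal N_R(\varphi*g)\lesssim\rho^{-1}$. Put $g'=g-\varphi*g$.

Let $\chi$ be a smooth probability density on $SO(n)$, supported within $\rho^{-2}$ of the identity, whose derivatives are bounded by powers of $\rho$. Define
\[
P_lg'(x)=\int g'\big(u_l+O(x-u_l)\big)\chi(O)\,dO .
\]
The operator $P_l$ commutes with radial convolutions, and $|\nabla(k*g')|\lesssim R^n$. Consequently
\begin{equation}\label{replace}
\mathcal N_Rg\le\mathcal N_R(P_lg')+O(\rho^{-1})\quad\text{on }B_l .
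\end{equation}

On the Fourier side, $P_l$ acts separately on each sphere $\xi=r\omega$, as $e^{-2\pi iru_l\cdot\omega}Pe^{2\pi iru_l\cdot\omega}$. Here $P$ is a contraction on $L^2(S^{n-1})$ with a smooth kernel $P(\omega,\theta)$ whose derivatives are bounded by powers of $\rho$. For $l\ne l'$, stationary phase bounds the modulus of the kernel of $P_lP_{l'}^*$ on that sphere by
\[
\Big|\int P(\omega,\theta)\overline{P(\omega',\theta)}e^{2\pi ir(u_l-u_{l'})\cdot\theta}\,d\theta\Big|\lesssim\rho^{C_n}(r|u_l-u_{l'}|)^{-1/2}.
\]
On the spectrum of $g'$ we have $r\ge\rho^{-2}$, and $|u_l-u_{l'}|\ge\rho^{C_0}$. So this bound is $O(\rho^{-1})$ if $C_0$ is large. There are at most $\rho$ indices $l$, so Schur's test gives $\sum_l\|P_lg'\|_2^2\lesssim\|g'\|_2^2\lesssim R^n$. Since $\|P_lg'\|_\infty\lesssim1$, also $\sum_l\|P_lg'\|_q^q\lesssim R^n$.

Now \eqref{cover}, \eqref{replace} and Lemma \ref{lem:loc}, translated to each $B_l$, yield
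\[
t^qN^{1-1/M}/M\le\sum_l\|\mathcal N_Rg\|^q_{\ell^q(E\cap B_l)}\lesssim\rho^{q\epsilon}+N\rho^{-q}\lesssim N^{q\epsilon C_0^M}.
\]
Choose $\epsilon$ with $q\epsilon C_0^M\le1/M$. Then $N^{1-2/M}\lesssim_Mt^{-q}$, and $M$ is arbitrary.
\end{proof}

\section{Necessary conditions}\label{sec:nec}
\subsection*{The weights in Theorem \ref{thm:w}}
The kernel $K^{\alpha_c}$ is real, continuous and positive at $0$. Given $Q$, take $R=c/\ell(Q)$ with $c$ small. For $f_i\ge0$ supported in $Q$ we then have $\B_R^{\alpha_c}\vec f\gtrsim\prod\av{f_i}_Q$ on $Q$. The weak-type inequality gives
\[
\nu(Q)^m\prod_i\av{f_i}_Q\lesssim\prod_i\int f_iw_i .
\]
Let $f_i$ be the indicator of $\{x\in Q:w_i(x)<\einf_Qw_i+\epsilon\}$, and let $\epsilon\to0$. This proves $[\vec w]<\infty$.

\subsection*{The exponents $(1,\dots,1)$ in Theorem \ref{thm:s}}
Let $N$ be large. For $\mathbf k\in\{1,\dots,N\}^n$, consider points
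\[
y_{0,\mathbf k}\in B(\mathbf k,\tfrac1{10}),\qquad y_{i,\mathbf k}\in B(\mathbf k+\tfrac12e_1,\tfrac1{10})\quad(1\le i\le m).
\]
For $\gamma=(\mathbf k_0,\dots,\mathbf k_m)$ put $\rho_\gamma=(\sum_{i=1}^m|y_{0,\mathbf k_0}-y_{i,\mathbf k_i}|^2)^{1/2}$.

We claim that the $\rho_\gamma$ are linearly independent as functions of the points. Differentiate once in the first coordinate of each of the $m+1$ points that define $\rho_\gamma$. This annihilates every $\rho_{\gamma'}$ with $\gamma'\ne\gamma$. It turns $\rho_\gamma$ into the derivative, in the first coordinate of $y_{0,\mathbf k_0}$, of
\[
c\,\rho_\gamma^{1-2m}\prod_{i=1}^m(y_{0,\mathbf k_0}-y_{i,\mathbf k_i})\cdot e_1,\qquad c\ne0.
\]
The displayed function is not identically zero, and it tends to $0$ as that coordinate tends to infinity. Its derivative is therefore a nonzero analytic function on the connected set $\{\rho_\gamma>0\}$, and cannot vanish on an open set. This proves the claim.

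By analyticity, the numbers $\rho_\gamma$ are rationally independent for almost every choice of the points. Fix such a choice. Kronecker's theorem provides arbitrarily large $L$ with $\cos(2\pi L\rho_\gamma-\theta_{\alpha_c})\ge\frac12$ for all $\gamma$. Let $f_i$ be the sum over $\mathbf k$ of the $L^1$-normalized indicators of balls of a small fixed radius centred at $Ly_{i,\mathbf k}$. By \eqref{asy},
\[
\int f_0\,\B^{\alpha_c}\vec f\gtrsim L^{-d}\sum_\gamma\rho_\gamma^{-d}\gtrsim L^{-d}N^n\log N .
\]

A cube $Q$ that contributes to the sparse form meets the supports of both $f_0$ and $f_1$, so $\ell(Q)\gtrsim L$. For all $x\in Q$ and all $i$, it follows that
\[
\av{f_i}_Q\lesssim\min(L^{-n},N^n/|Q|)\lesssim L^{-n}\Big(1+\frac{|x|}{NL}\Big)^{-n}.
\]
Integrating over the disjoint sets $E_Q$ gives $\Lambda_{1,\dots,1}(f_0,\vec f)\lesssim L^{-d}N^n$. As $N$ is arbitrary, the sparse bound fails.

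\subsection*{The order in Theorem \ref{thm:line}}
Let $f_1(y)=f_2(y)=e^{2\pi iy/\sqrt2}\one_{\{|y|\le c\sqrt R\}}$, with $c$ small and $R$ large. For $R\le x\le2R$ and $y_1,y_2$ in the support,
\[
|Ax-Y|=\sqrt2\,x-(y_1+y_2)/\sqrt2+O(c^2).
\]
Write the cosine in \eqref{asy} as a sum of two exponentials. One of them cancels the oscillation of $f_1f_2$ and integrates to $\sim c^2R$. The other integrates to $O(1)$, and the relative errors are $O(c^2+R^{-1/2})$. Hence $|\B^\alpha\vec f|\gtrsim R^{-\frac12-\alpha}$ on $[R,2R]$. The weak-type estimate forces $R^{\frac1p-\frac12-\alpha}\lesssim R^{\frac1{2p}}$, that is, $\alpha\ge\frac12(\frac1p-1)$.

\subsection*{The order and the range in Theorem \ref{thm:high}}
Let $f_i\in C_c^\infty$ be radial. For bounded $Y$ and $x=|x|\omega$ we have
\[
|Ax-Y|=\sqrt m\,|x|-m^{-1/2}\omega\cdot\sum_iy_i+O(|x|^{-1}).
\]
So \eqref{asy} gives, as $|x|\to\infty$,
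\[
\B^\alpha\vec f(x)=c|x|^{-\frac{d+1}2-\alpha}\Big(\cos(2\pi\sqrt m|x|-\theta_\alpha)\prod_i\widehat{f_i}(e_1/\sqrt m)+O(|x|^{-1})\Big),
\]
with $c>0$ independent of $\vec f$. When the product is nonzero, this function lies in $L^{p,\infty}$ only if $\alpha\ge\alpha(p)$, and in $L^p$ only if $\alpha>\alpha(p)$.

If $\alpha=\alpha(p)$, its weak quasi-norm is $\gtrsim\prod_i|\widehat{f_i}(e_1/\sqrt m)|$. The weak-type estimate then implies $|\widehat f(e_1/\sqrt m)|\lesssim\|f\|_{p_i}$ for all radial $f\in C_c^\infty$ and each $i$. By duality, the Fourier transform of surface measure on the sphere belongs to $L^{p_i'}$. This means $p_i'>\frac{2n}{n-1}$, or $p_i<\frac{2n}{n+1}$, and completes the proofs of Theorems \ref{thm:w}--\ref{thm:high}.\qed

\end{document}
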